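# Exact expansion thresholds for computable harem maps and regular spanning forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duda proved a computable Hall harem theorem with controlled cycles and deduced a computable geometric von Neumann theorem. We remove the computable expansion hypothesis from his harem theorem, make every cycle have length 2, and reduce the time to reach a cycle from linear to logarithmic, which is the optimal order. We then show that the exact expansion threshold for a $k$-to-1 map with all cycles shorter than an odd number $L$ is $k+1/L$. The exact threshold for a spanning $d$-regular forest is $d+1/d$. In both problems a computable solution exists above the threshold. At the threshold a solution exists but need not be computable, and below it there may be none.

## 1. Introduction

Throughout, $G$ is a simple, locally finite graph on $V=\{1,2,\dots\}$. It is *highly computable* if the list of neighbours of a vertex can be computed from the vertex. For $X\subseteq V$, let $N(X)$ be the set of vertices with a neighbour in $X$. Let $N[X]=X\cup N(X)$, and let $N_r[X]$ be the set of vertices within distance $r$ of $X$. Taking infima over nonempty finite sets, put
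$$\beta(G)=\inf_X\frac{|N(X)|}{|X|},\qquad \gamma(G)=\inf_X\frac{|N[X]|}{|X|}.$$
Thus $\gamma(G)-1$ is the vertex Cheeger constant.

A *$k$-harem map* is a function $f:V\to V$ such that $f(v)$ is adjacent to $v$ and $|f^{-1}(v)|=k$ for every $v$. Orbits are always forward orbits. The *preperiod* of $n$ is the least $t$ such that $f^t(n)$ is periodic.

The loopless "fully reflected" bipartite graphs of [D1, D2] are exactly the bipartite double covers of graphs $G$. Their perfect $(1,k)$-matchings are the $k$-harem maps of $G$, and Hall's $d$-harem condition is $\beta(G)\ge d$. The *computable expanding Hall harem condition* c.e.H.h.c.$(d)$ requires in addition a computable function $h$ such that, for finite $X$,
$$|X|\ge h(m)\ \Longrightarrow\ |N(X)|\ge d|X|+m .$$

### Previous results

Hall's condition alone does not give computable matchings (Manaster and Rosenstein [MR]). Extending work of Kierstead [K], Duda and Ivanov [DI] showed that a highly computable graph with c.e.H.h.c.$(d)$ has a computable $d$-harem map. Their theorem gives no control of orbits. The best results I know on orbits and on regular forests are the following.

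* **Duda [D1, Main Theorem].** A highly computable graph with c.e.H.h.c.$(d)$ has a computable $(d-1)$-harem map with *controlled sizes of cycles*. This means that $f^2(1)=1$ and that each $n\ge2$ reaches a cycle of length at most $n$ within $2n$ steps.
* **Duda [D2].** If $\beta(G)\ge d$, such a map exists, with no claim of computability. He notes that neither of these two theorems follows from the other.
* **Duda [D1, Theorems A and B]**, effectivizing Whyte [W] and Schneider [Sc]. Suppose a coarse space on $\mathbb N$ has a highly computable symmetric entourage $E$ with $|E[F]|\ge(d+2)|F|$ for all finite $F$, where $d\geq3$. Then some entourage is a computable $d$-regular forest with decidable components. The construction uses pairs at $E$-distance two, so the forest need not lie in $E$. Expansion $6$ gives a computable free action of the free group $\mathbb F_2$.
* **Benjamini and Schramm [BS].** If $\gamma(G)\ge d+1$, then $G$ has a spanning forest in which every tree has one vertex of degree $d$ and all others of degree $d+2$. Pruning it gives a spanning $d$-regular forest inside $G$. This result is not effective.

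### New results

**Theorem 1.** *Let $d\ge2$, and let $G$ be highly computable with $\beta(G)\ge d$. Then $G$ has a computable $(d-1)$-harem map $f$ such that every cycle has length $2$, $f^2(1)=1$, and every $n$ has preperiod at most*
$$\min\{2n,\ 2+3\log_2(n+1)\}.$$
*Such a graph need not have any computable $d$-harem map. For $d\ge3$, the bound on preperiods cannot be replaced by $o(\log n)$.*

Theorem 1 has a weaker hypothesis and a stronger conclusion than the Main Theorem of [D1]. Its proof works with an arbitrary $G$ given as an oracle, so it also strengthens [D2].

Under the original hypothesis of [D1], finite orbits can be obtained without dropping from $d$ to $d-1$.

**Theorem 2.** *A highly computable graph with c.e.H.h.c.$(d)$ has a computable $d$-harem map all of whose orbits are finite.*

For a computable map, finite orbits already make periodicity and the component relation decidable. This is the purpose of controlling cycles in [D1].

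Let $\pi$ be $\beta$ or $\gamma$. We call $c$ the *exact $\pi$-threshold* for a type of object if the following four statements hold.

1. Every $G$ with $\pi(G)\ge c$ has such an object.
2. Every highly computable $G$ with $\pi(G)>c$ has a computable one.
3. Some highly computable $G$ of bounded degree with $\pi(G)=c$ has no computable one.
4. For each $c'<c$, some $G$ of bounded degree with $\pi(G)>c'$ has none.

**Theorem 3.** *Let $k\ge1$ and let $L\ge3$ be odd. The exact $\beta$-threshold for a $k$-harem map with all orbits finite and all cycles shorter than $L$ is $k+1/L$.*

In particular, the threshold for having only 2-cycles is $k+1/3$. Unlike Theorem 1, this theorem does not bound preperiods. The case $k=1$, $L=3$ concerns perfect matchings, and I claim no novelty for it: $4/3$ is Anderson's constant [A], and Kastner and Lyons [KL] proved a computable Tutte theorem.

**Theorem 4.** *Let $d\ge2$. The exact $\gamma$-threshold for a spanning $d$-regular forest contained in $G$ is $d+1/d$. Above the threshold, the computable forest can be chosen so that it is decidable whether two vertices lie in the same tree.*

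This lowers the constant $d+2$ of [D1] to its optimal value while keeping the forest inside the given graph. It also improves the non-effective constant $d+1$ that follows from [BS]. Section 8 gives consequences for coarse spaces and free groups.

### Tools

We use Hall's theorem, for finite and for locally finite bipartite graphs, and the following result.

**Haxell's theorem [H].** *If the vertices of a finite graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.*

Several familiar ideas are adapted below. Tolerating a sparse set of defects in a matching is common in descriptive combinatorics [CLP, BW]. The pruning in Section 3 is the heavy-child idea of Sleator and Tarjan. Lemma 7 is an effective form of the self-sufficient closure used in Hrushovski constructions. Lemma 8 uses monotone distance labels, as in the Edmonds–Karp algorithm.

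## 2. From assignments to harem maps

An *assignment* is a partial function $g$ on $V$ with $g(v)$ adjacent to $v$ whenever it is defined. We call $g(v)$ the *parent* of $v$, and $v$ a *child* of $g(v)$. A *root* is a vertex without a parent. In a *$k$-assignment* every vertex has exactly $k$ children. Computable assignments are required to have decidable domain.

**Lemma 5.** *Let $g$ be a $k$-assignment, $k\ge1$. There is a $k$-harem map $f$ with finite orbits, each of whose cycles is a 2-cycle or an odd cycle of $g$, such that:*

* *if $v$ reaches a root of $g$ in $t$ steps, its preperiod under $f$ is at most $t$;*
* *if the vertex $1$ reaches a root of $g$, then $f^2(1)=1$;*
* *if $g$ is computable and has finite orbits, then $f$ is computable.*

*Proof.* Each component of $g$ has exactly one root, or exactly one cycle, or neither. Choose a *spine* in each component as follows.

* If there is a root $v_0$, take a sequence $v_0,v_1,\dots$ with $g(v_{i+1})=v_i$. Descend first to the vertex $1$ if it lies in the component. At all other steps take the least child.
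* If there is a cycle, take the cycle.
* Otherwise take a two-way infinite sequence with $g(v_{i+1})=v_i$.

Every orbit meets a spine. Split each spine that is not an odd cycle into consecutive pairs, starting at the least vertex in the case of an even cycle. Let $f$ interchange the members of each pair, and let $f=g$ elsewhere.

Then $f$ is total. Each spine vertex has exactly one preimage on the spine both before and after the change, so $f$ is $k$-to-1. All spine vertices are periodic under $f$, which gives the assertions about orbits.

Suppose $g$ is computable with finite orbits. To compute $f(v)$, follow the orbit of $v$ to its cycle or root. In the second case, compute the spine to one level below the depth of $v$. ∎

## 3. The construction for Theorem 1

In an assignment where vertices have $d$ or $d-1$ children, call those with $d-1$ children *poor*. Call the assignment *sparse* if there are no distinct poor vertices $x,y$ with $y=g^j(x)$ for some $1\le j\le4$.

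**Lemma 6.** *Let $G$ be highly computable with $\beta(G)\ge d\ge2$. There is a computable sparse assignment with finite orbits in which every vertex has $d$ or $d-1$ children.*

*Proof.* The *slots* at a vertex $x$ are the pairs $(x,i)$ with $1\le i\le d$. A *filling* of $B\subseteq V$ is an injective partial map $M$ from the slots at $B$ to $V$, with $M(x,i)\in N(x)$, that leaves at most one slot empty at each vertex of $B$. It defines an assignment in which $M(x,i)$ has parent $x$. Its poor vertices are the vertices of $B$ with an empty slot, and sparseness is defined as above.

Put $R=2d(2d+3)^4$. A *stage* is a pair $(A,M)$ in which $A$ is finite, $M$ is a sparse filling of $N_{2R}[A]$, and the set $I$ of poor vertices satisfies $N_4[I]\subseteq A$.

**Claim.** *For every stage $(A,M)$, some sparse filling $M'$ of $V$ has finitely many poor vertices and agrees with $M$ on the slots at $A$.*

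By Hall's theorem there is a filling $P$ of $V$ with no empty slots. It need not be computable. Let $S$ be the set of slots at $A$. The partial map $\sigma=P^{-1}\circ M$ on slots is injective, and it moves the underlying vertex by distance at most $2$.

For $s\in S$, its *chain* is $\sigma(s),\dots,\sigma^m(s)$, where $m\in\{0,\dots,R\}$ is maximal such that all these slots are defined and lie outside $S$. They are slots at $N_{2R}[A]\setminus A$, so $M$ is defined on them. Call the chain *long* if $m=R$, and *short* otherwise.

The chains are disjoint and have no repeated terms. Indeed, if two terms satisfy $\sigma^i(s)=\sigma^j(s')$ with $i\ge j$, then $\sigma^{i-j}(s)=s'\in S$. This forces $i=j$ and $s=s'$.

Let $H$ be the graph joining each $x$ to all $M(x,i)$ and $P(x,i)$. Its degrees are at most $2d+2$. Say that two slots *conflict* if their vertices are at $H$-distance at most $4$. Each slot conflicts with at most $d(2d+3)^4=R/2$ others. By Haxell's theorem, we can choose one slot from each long chain so that no two chosen slots conflict. Define $M'$ as follows:

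* leave the chosen slots empty;
* use $M$ on $S$, on the short chains, and on the part of each long chain before its chosen slot;
* use $P$ on all other slots.

Suppose $s$ uses $M$ and $M(s)=P(s')$. Then $s'=\sigma(s)$, so by construction $s'$ either uses $M$ or is a chosen slot. Hence $M'$ is injective.

The poor vertices of $M'$ are those of $I$ and those carrying chosen slots. The latter are at $H$-distance greater than $4$ from each other. They lie outside $A$, so they are at $G$-distance greater than $4$ from $I$. Finally, the first four $M'$-ancestors of a vertex of $I$ lie in $A$, so they are its $M$-ancestors. Thus $M'$ is sparse, and the Claim is proved.

Start with the empty stage $(A_0,M_0)$. Given $(A_{n-1},M_{n-1})$, search for a stage $(A_n,M_n)$ such that:

* $A_{n-1}\subseteq A_n$, and $M_n$ agrees with $M_{n-1}$ on the slots at $A_{n-1}$;
* the orbit $O$ of $n$ under the assignment of $M_n$ satisfies $N[O]\subseteq A_n$.

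These are decidable conditions on a finite object. To see that the search ends, take $M'$ from the Claim. If the orbit of $n$ is infinite, choose on it a vertex $x\ne n$ outside $A_{n-1}$ and at distance greater than $4$ from every poor vertex. Empty the slot at $x$ that holds the preceding vertex of the orbit. The filling stays sparse and the orbit becomes finite. Now take $A_n$ large enough and restrict the filling to $N_{2R}[A_n]$.

In the limit we obtain a sparse filling of $V$. The parent, children and entire orbit of $n$ are settled at step $n$. ∎

**Proof of the first assertion of Theorem 1.** Take $g$ from Lemma 6. Put $w(n)=1/(n(n+1))$, so that $\sum_n w(n)=1$. Let $W(x)$ be the sum of $w(n)$ over all $n$ whose orbit contains $x$. Orbits are finite and computable, and the tails of the series are known, so $W(x)$ can be computed to any precision. Clearly $W(g(v))\ge W(v)\geq w(v)$.

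Detach one child from each non-poor vertex $x$:

* if $x$ lies on a cycle of $g$, detach its child on that cycle;
* otherwise detach a child $u$ such that $W(u)>W(u')-w(x)$ for every child $u'$ of $x$.

In the second case, $u$ can be found by computing the weights to within $w(x)/3$. The children of $x$ then have disjoint sets of descendants, none of which contains $x$. So every remaining child $u'$ satisfies
$$W(x)\ge w(x)+W(u)+W(u')>2W(u').\tag{1}$$

The result is a computable $(d-1)$-assignment $g'$. By sparseness, every cycle of $g$ contains a non-poor vertex. Hence $g'$ has no cycles, and every $g'$-orbit ends at a root.

Let $n=v_0,v_1,\dots,v_t$ be such an orbit. Let $s$ be the number of vertices among $v_1,\dots,v_t$ that are neither poor nor on a cycle of $g$. By (1) and $W\le1$,
$$2^s<n(n+1).$$
If some $v_i$ lies on a cycle of $g$, then every later vertex has kept its child on that cycle, and is therefore poor. So at most $s+1$ of $v_1,\dots,v_t$ are non-poor. Between any two poor ones there are at least four non-poor ones. Therefore
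$$t\le s+2+\left\lfloor\frac{s+1}{4}\right\rfloor .$$
Since $s<2\log_2(n+1)$, this gives $t\le 2+3\log_2(n+1)$. Since $n(n+1)\le2^{n+1}$, we also have $s\le n$. Hence $t\le n+2+\lfloor (n+1)/4\rfloor\le2n$ for $n\ge2$. Now apply Lemma 5 to $g'$; it also makes the vertex $1$ periodic. ∎

The two optimality assertions are proved in Section 7.

## 4. Splitting the problem into finite blocks

In this section $\Phi(X)$ denotes either $N(X)$ or $N[X]$. Let $c>0$ be rational, and put $\delta(X)=|\Phi(X)|-c|X|$ for finite $X$.

**Lemma 7.** *Let $G$ be highly computable. Suppose that $\delta\ge0$, and that for some computable $h$, $|X|\ge h(m)$ implies $\delta(X)\ge m$. Then there is a computable sequence of finite sets $\emptyset=A_0\subseteq A_1\subseteq\cdots$, with $n\in A_n$ for $n\geq1$, such that the sets*
$$X_n=A_n\setminus A_{n-1},\qquad Y_n=\Phi(A_n)\setminus\Phi(A_{n-1})$$
*satisfy $|\Phi(Z)\cap Y_n|\ge c|Z|$ for all $Z\subseteq X_n$.*

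The hypothesis holds whenever $\inf_X|\Phi(X)|/|X|>c$, because then $\delta(X)\ge\varepsilon|X|$ for some rational $\varepsilon>0$.

*Proof.* Call a finite set $B$ *closed* if $\delta(B')\ge\delta(B)$ for all finite $B'\supseteq B$. The empty set is closed. We show how to compute a closed superset of a given finite set $A$.

The values of $\delta$ are nonnegative rationals with a fixed denominator. So $\delta$ attains its minimum over the finite supersets of $A$, and every minimizer $B$ is closed. As $\delta(B)\le\delta(A)$, we have $|B|<p:=h(\lfloor\delta(A)\rfloor+1)$.

Let $B_0$ be the set of vertices reachable from $A$ through vertices of $B$ by jumps of distance at most $2$. The sets $\Phi(B_0)$ and $\Phi(B\setminus B_0)$ are disjoint, so
$$\delta(B_0)=\delta(B)-\delta(B\setminus B_0)\le\delta(B).$$
Thus $B_0$ is a minimizer contained in $N_{2p}[A]$. A finite search therefore finds a minimizer.

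Let $A_n$ be a closed superset of $A_{n-1}\cup\{n\}$ found in this way. For $Z\subseteq X_n$, closedness of $A_{n-1}$ gives
$$|\Phi(Z)\cap Y_n|=|\Phi(A_{n-1}\cup Z)|-|\Phi(A_{n-1})|\ge c|Z|.\qquad ∎$$

## 5. Finite orbits and short cycles

**Proof of Theorem 2.** Apply Lemma 7 with $\Phi(X)=N(X)$ and $c=d$. By Hall's theorem, there is an assignment $g_n$ from a subset of $Y_n$ to $X_n$ that gives each vertex of $X_n$ exactly $d$ children. Find one by search. The union $g=\bigcup_n g_n$ is a computable $d$-assignment. Wherever $g$ is defined,
$$g(N(A_n))\subseteq A_n,\qquad g(A_n)\subseteq N(A_n).\tag{2}$$
The first inclusion holds by construction, and the second holds because parents are neighbours. So the orbit of $n$ stays in the finite set $N[A_n]$. Now apply Lemma 5. ∎

For Theorem 3 we choose the finite assignments more carefully. Fix $k$ and $L$, and call a cycle of an assignment *bad* if its length is odd and at least $L$.

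**Lemma 8.** *Let $X,Y\subseteq V$ be finite, possibly overlapping, with $|N(Z)\cap Y|\ge(k+1/L)|Z|$ for all $Z\subseteq X$. Then some assignment from a subset of $Y$ to $X$ gives every vertex of $X$ exactly $k$ children and has no bad cycle.*

*Proof.* Assignments with the required numbers of children exist by Hall's theorem. Consider those with the fewest bad cycles, and suppose one of them has a bad cycle $C$. Let $\mathcal F$ be the family of those minimizers that have $C$ as a cycle.

For $g\in\mathcal F$, form a digraph $D_g$ on $X$ with an arc $a\to b$ whenever $a$ is adjacent in $G$ to a child of $b$. Let $\rho_g(x)\in\{0,1,\dots,\infty\}$ be the directed distance from $C$ to $x$. Let $\rho$ be maximal, in the pointwise order, among the functions $\rho_g$. Put
$$Z=\{x\in X:\rho(x)<\infty\},\qquad \lambda(y)=\min\{\rho(x):x\in Z\cap N(y)\}\quad\text{for }y\in N(Z)\cap Y.$$
Among the $g\in\mathcal F$ with $\rho_g=\rho$, choose one that minimizes the sum of $\lambda(r)$ over the roots $r\in N(Z)\cap Y$.

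Fix such a root $r$, and a neighbour $x\in Z$ with $\rho(x)=\lambda(r)$. If $x\in C$, let $z$ be its child on $C$. Otherwise, the last arc of a shortest path from $C$ to $x$ provides a child $z$ of $x$ with $\lambda(z)<\rho(x)$. Obtain $g'$ from $g$ by making $r$ a child of $x$ and making $z$ a root.

We claim that $g'$ has a bad cycle that $g$ does not have. Suppose not. If $x\in C$, then $g'$ has fewer bad cycles than $g$, which is impossible. So $x\notin C$, and $g'\in\mathcal F$. Every new arc of $D_{g'}$ has the form $a\to x$ with $a$ adjacent to $r$, and hence with $\rho(a)\ge\rho(x)$. Thus $\rho$ increases by at most $1$ along every arc of $D_{g'}$. It follows that $\rho_{g'}\ge\rho$, and maximality gives $\rho_{g'}=\rho$. But $\lambda(z)<\lambda(r)$, contradicting the choice of $g$. This proves the claim.

The new bad cycle uses the step from $r$ to $x$. Therefore the $g$-orbit of $x$ is
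$$K_r:\quad x=x_0,\ x_1,\ \dots,\ x_{2m}=r,\qquad 2m+1\ge L.$$
All these vertices lie in $X$. The digraph $D_g$ contains the arcs $x_i\to x_{i+2}$ for $0\le i\le 2m-2$. It also contains $x_{2m}\to x_1$, because $r$ is adjacent to $x_0$. Since $x_0\in Z$, we get $K_r\subseteq Z$.

The sets $K_r$ for different roots are disjoint from each other and from $C$. So $N(Z)\cap Y$ contains at most $(|Z|-|C|)/L$ roots. Each of its other vertices has a parent in $Z$, by the definition of $Z$. Hence
$$|N(Z)\cap Y|\le k|Z|+\frac{|Z|-|C|}{L}<\Big(k+\frac1L\Big)|Z|,$$
a contradiction. ∎

**Proof of Theorem 3, statements 1 and 2.** Suppose $\beta(G)\ge k+1/L$. Apply Lemma 8 to $X=\{1,\dots,n\}$ and $Y=N(X)$ for each $n$. Each vertex has finitely many possible parents, so a subsequence of these assignments converges pointwise. The limit is a $k$-assignment without bad cycles. Lemma 5 gives the required map.

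Now suppose $G$ is highly computable and $\beta(G)>k+1/L$. Apply Lemma 7 with $\Phi(X)=N(X)$ and $c=k+1/L$. For each pair $(X_n,Y_n)$, find by search an assignment $g_n$ as in Lemma 8. Their union $g$ is a computable $k$-assignment satisfying (2), so its orbits are finite.

Given an odd cycle of $g$, take the least $n$ such that the cycle meets $A_n$. The map $g^2$ is transitive on the cycle and preserves $A_n$ by (2). So the cycle lies in $X_n$ and is a cycle of $g_n$. Hence it is not bad. Apply Lemma 5. ∎

## 6. Regular spanning forests

**Lemma 9.** *Let $X,Y\subseteq V$ be finite, with $|N[Z]\cap Y|\ge(d+1/d)|Z|$ for all $Z\subseteq X$. Let numbers $j(x)\in\{0,\dots,d\}$ be given for $x\in X\setminus Y$. Then $G$ contains a forest on $X\cup Y$ such that:*

* *each $x\in X\setminus Y$ has degree $d-j(x)$;*
* *vertices of $X\cap Y$ have degree $d$, and vertices of $Y\setminus X$ have degree at most $d$;*
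* *each tree contains at most one vertex of $X\setminus Y$.*

*Proof.* **Step 1: an extremal weighting.** Apply Hall's theorem to $d^2+1$ copies of each $x\in X$ and $d$ copies of each $y\in Y$. This gives nonnegative integers $\varphi(x,y)$, zero unless $y\in N[x]$, with
$$\sum_{y\in Y}\varphi(x,y)=d^2+1,\qquad \sum_{x\in X}\varphi(x,y)\le d .$$
Choose $\varphi$ with maximum trace $\sum_{x\in X\cap Y}\varphi(x,x)$ and, subject to this, with smallest support. Let $T$ be the bipartite graph on disjoint copies $\{x^+:x\in X\}$ and $\{y^-:y\in Y\}$, with an edge $x^+y^-$ when $\varphi(x,y)>0$. We need two facts.

(a) *The pairs $(x,y)$ with $x\ne y$ and $\varphi(x,y)>0$ form no directed cycle, even of length two.* Otherwise, subtract $1$ along the cycle and add $1$ to $\varphi(x,x)$ at each of its vertices. This preserves all row and column sums and increases the trace.

(b) *$T$ is a forest.* Otherwise, alternately add and subtract $1$ around a cycle of $T$. Both choices of sign are allowed, so by maximality neither changes the trace. Repeating one of them until an entry vanishes reduces the support.

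Every $y^-$ has degree at most $d$ in $T$. Every $x^+$ has degree at least $d+1$, since all entries are at most $d$.

**Step 2: a digraph with charged arcs.** Root each component of $T$ arbitrarily. The *successors* of a node are its neighbours farther from the root. Each $x^+$ has at least $d$ successors. Call $x$ *special* if $x\in X\cap Y$ and $x^-$ is a successor of $x^+$. We build a digraph $D$ on $X\cup Y$ and charge each arc to one of its ends.

* If $x\in X$ is not special, choose $d$ successors $y^-$ of $x^+$. Add the arcs $x\to y$, each charged to $y$.
* If $x$ is special, choose $d-1$ successors $y^-\ne x^-$ of $x^+$. Add the arcs $x\to y$, each charged to $y$. Then choose one further $T$-neighbour $z^-\neq x^-$ of $x^+$, and add the arc $x\to z$, charged to $x$.

Each vertex $v$ is charged at most once, because a charge to $v$ can arise only from the unique node of which $v^-$ is a successor. Vertices of $X\setminus Y$ are never charged.

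By (a), $D$ is an acyclic orientation of a subgraph of $G$. Out-degrees are $d$ on $X$ and $0$ elsewhere. In-degrees are at most $d$ everywhere, at most $d-1$ at special vertices, and $0$ on $X\setminus Y$.

**Step 3: undirected cycles of $D$.** Let $K$ be a cycle in the underlying graph of $D$. It has as many arcs as vertices, so each of its vertices is charged with an arc of $K$. Thus $K$ can be recovered from any of its vertices by repeatedly crossing the arc charged to the current vertex. In particular, distinct cycles are vertex-disjoint.

Since $K$ is not a directed cycle, it splits into maximal directed paths. If they all had length one, $K$ would give a cycle in $T$, contrary to (b). Let $a\to b\to c$ be the first two arcs of one of length at least two. Both arcs of $K$ at $a$ leave $a$, and one of them is charged to $a$. So $a$ is special.

Mark $a\to b$ as *required* and $b\to c$ as *forbidden*. Do this once for each cycle. By disjointness, each vertex is the tail of at most one marked arc.

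**Step 4: selecting the forest.** Process $X$ in a topological order of $D$. On reaching $x\in X\cap Y$, define $j(x)$ to be the number of selected arcs entering $x$. For $x\in X\setminus Y$, use the given $j(x)$. Select $d-j(x)$ of the $d$ arcs leaving $x$, subject to two rules.

* If a required arc leaves $x$, select it. This is possible because $x$ is special, so $j(x)\le d-1$.
* If a forbidden arc leaves $x$, omit it. This is possible because a required arc entering $x$ has been selected, so $j(x)\ge1$.

The selected arcs give the stated degrees. They form a forest, since every cycle has lost an arc. A tree of this forest with $m$ vertices has $m-1$ arcs, charged to $m-1$ distinct vertices of $Y$. So it contains at most one vertex of $X\setminus Y$. ∎

**Proof of Theorem 4, statements 1 and 2.** Suppose $\gamma(G)\ge d+1/d$. Lemma 9 with $X=\{1,\dots,n\}$ and $Y=N[X]$ gives a forest in which $1,\dots,n$ have degree $d$. By local finiteness, a subsequential limit of these forests is a spanning $d$-regular forest.

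Now suppose $G$ is highly computable and $\gamma(G)>d+1/d$. Apply Lemma 7 with $\Phi(X)=N[X]$ and $c=d+1/d$. We compute increasing forests $F_n$ on $N[A_n]$, with all degrees at most $d$ and with degree exactly $d$ on $A_n$. Let $F_0$ be empty.

Given $F_{n-1}$, note that
$$(X_n\cup Y_n)\cap N[A_{n-1}]=X_n\setminus Y_n .$$
For $x$ in this set, let $j(x)$ be its degree in $F_{n-1}$. Find by search a forest as in Lemma 9 for $(X_n,Y_n)$, and add it to $F_{n-1}$ to form $F_n$. The degrees are as required. Each added tree meets $F_{n-1}$ in at most one vertex, so no cycle is created and no two old trees are joined.

The union $F=\bigcup_n F_n$ is a spanning $d$-regular forest. It is computable, because all its edges at $n$ belong to $F_n$. Vertices $m$ and $n$ lie in the same tree of $F$ if and only if they lie in the same tree of $F_{\max(m,n)}$, which is decidable. ∎

## 7. Sharpness

We verify expansion by a weighting argument. Suppose each vertex gives away total weight at most $1$ and receives total weight at least $c$ from its neighbours. Summing over a finite set gives $\beta\ge c$. If vertices may also give weight to themselves, we get $\gamma\ge c$.

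### Auxiliary bipartite graphs

Let $B$ be a bipartite graph with sides $U$ and $S$. An *$r$-allocation* sends each pair $(u,a)\in U\times\{1,\dots,r\}$ to a neighbour of $u$, using each $s\in S$ at most $r$ times. We use the following graphs. Each carries edge weights $\psi\geq0$ whose sum is $\theta$ at every $u\in U$ and at most $1$ at every $s\in S$.

**The graph $B_m$** is complete bipartite with $|U|=m+1$ and $|S|=m$. Put $\psi=1/(m+1)$, so that $\theta=m/(m+1)$. By counting, it has no $r$-allocation for any $r\ge1$.

**The graph $B_\infty$** is an example in the style of [MR]. Fix disjoint, computably inseparable, computably enumerable sets $K_+$ and $K_-$, enumerated in stages $t\ge1$. For each $e$, take a path with vertices $(e,i)$, $i\in\mathbb Z$. If $e$ enters $K_+$ at stage $t$, omit the vertices with $i>2t$. If $e$ enters $K_-$ at stage $t$, omit those with $i<-2t$. Put the vertices with even $i$ in $U$ and the others in $S$.

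This graph is highly computable. It has a matching covering $U$, whose indicator function serves as $\psi$ with $\theta=1$.

It has no computable $r$-allocation for any $r\ge1$. If $e\in K_+$, the $r$ copies of the end vertex $(e,2t)$ exhaust $(e,2t-1)$. By induction along the path, all copies of $(e,0)$ are sent to $(e,-1)$. Symmetrically, if $e\in K_-$ they are sent to $(e,1)$. So every allocation computes a set separating $K_+$ from $K_-$.

Below, *attaching a tree* at $v$ means joining $v$ to the root of a new infinite tree in which every vertex has $q$ children. Each vertex of an attached tree gives weight $1$ to its neighbour in the direction of $v$. All graphs built below are highly computable and have bounded degree.

### Theorem 3, statements 3 and 4

Take $q=k+1$. Replace each $u\in U$ by a cycle $C_u$ of length $L$, and join all its vertices to the $B$-neighbours of $u$. Attach $k-1$ trees at each cycle vertex and $q$ trees at each $s\in S$.

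Let each vertex of $C_u$ receive $1$ from the next vertex on $C_u$, and $\psi(u,s)/L$ from each adjacent $s$. This shows that $\beta\ge k+\theta/L$.

Let $f$ be a $k$-harem map with no cycle of length $L$. We claim that for each $u$, some $s\in S$ has $f(s)\in C_u$. Otherwise the $kL$ preimages of $C_u$ are exactly the vertices of $C_u$ and the $(k-1)L$ roots attached to it. Each of these roots maps to its point of attachment, so $f$ permutes $C_u$. A permutation of an odd cycle that moves every vertex to a neighbour is a rotation by one step. This gives an $f$-cycle of length $L$, a contradiction.

Sending $u$ to the least such $s$ is a 1-allocation, computable from $f$. Taking $B=B_m$ with $m$ large proves statement 4. Taking $B=B_\infty$ proves statement 3, where $\beta$ equals $k+1/L$ exactly because of statement 2. ∎

### Theorem 4, statements 3 and 4

Take $q=d+1$. Replace each $u\in U$ by $d$ pairwise nonadjacent copies, each joined to the $B$-neighbours of $u$. Attach $d-1$ trees at each copy and $q$ trees at each $s\in S$.

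Let each copy of $u$ receive $1$ from itself, and $\psi(u,s)/d$ from each adjacent $s$. This shows that $\gamma\ge d+\theta/d$.

In a spanning $d$-regular subgraph, each copy has a neighbour in $S$. Choosing the least one gives a $d$-allocation, computable from the subgraph. As before, the graphs $B_m$ prove statement 4 and $B_\infty$ proves statement 3. ∎

### Optimality in Theorem 1

In $B_\infty$, with $q=d+1$, attach $d-1$ trees at each $u\in U$ and $q$ trees at each $s\in S$. Letting $u$ receive $\psi(u,s)$ from $s$ shows that $\beta\ge d$. Under any $d$-harem map, each $u$ has a preimage in $S$, and the least such preimages form a 1-allocation. So this graph has no computable $d$-harem map.

Next let $d\ge3$, and let $G$ be the $(d+1)$-regular tree, numbered in breadth-first order from the vertex $1$. Then $\beta(G)\ge d$, and the vertices within distance $t$ of $1$ have numbers at most $(d+2)^t$.

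Let $f$ be any $(d-1)$-harem map. At most one of the $d-1\ge2$ preimages of $1$ is periodic, so we can choose a non-periodic preimage $v_1$. Choose $v_{t+1}\in f^{-1}(v_t)$ for each $t\geq1$. These vertices are distinct and non-periodic. The vertex $v_t$ has preperiod at least $t$, and $v_t\le(d+2)^t$. So infinitely many $n$ have preperiod at least $\log_{d+2}n$. ∎

## 8. The geometric von Neumann theorem

**Corollary 10.** *Let $E$ be a highly computable symmetric entourage of a coarse space on $V$, with $|E[F]|\ge c|F|$ for all finite $F$.*

1. *If $d\geq2$ and $c>d+1/d$, then $E$ contains a computable spanning $d$-regular forest with decidable components.*
2. *If $c>17/4$, there is a free action of $\mathbb F_2$ on $V$ whose two generators are computable permutations with graphs contained in $E$.*

The corresponding constants in [D1] are $d+2$ and $6$. Containment in $E$ is what makes the constants meaningful, since otherwise one can increase expansion by replacing $E$ with a power of $E$. By Theorem 4, neither of our constants can be lowered.

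*Proof.* Let $G$ be $E$ with the diagonal removed. Then $E[F]\subseteq N[F]$, so $\gamma(G)\ge c$, and Theorem 4 gives (1).

For (2), take $d=4$. Since components are decidable, we can compute the least vertex in the tree of any given vertex. Label it by the identity of $\mathbb F_2$. Working outwards, and taking neighbours in increasing order, identify the tree with the standard Cayley graph of $\mathbb F_2$. Right multiplication by the two generators gives the required permutations. ∎

For connected graphs the forest can be replaced by a single tree.

**Corollary 11.** *Let $G$ be connected and highly computable with $\gamma(G)>1$, and let $d\ge3$. There is a computable $d$-regular tree with vertex set $V$ whose edges have bounded length in $G$. If $\gamma(G)>d+1/d$, the bound can be taken to be $2$.*

*Proof.* Joining all vertices within distance $m$ gives a highly computable graph with parameter $\gamma$ at least $\gamma(G)^m$. So it suffices to treat the case $\gamma(G)>d+1/d$.

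Take the forest from Theorem 4. Go through the edges of $G$ in order, adding an edge whenever its ends lie in different current components. This is decidable, since only finitely many edges have been added at any time. We obtain a highly computable spanning tree of minimum degree at least $d$. Root it at $1$.

We rewire this tree from the root down. Each non-root vertex will have been given at most one sibling as a *guest* before it is processed. At a vertex $v$ with children $c_1<\dots<c_m$, put $a=d$ if $v$ is the root. Otherwise put $a=d-2$ if $v$ has a guest, and $a=d-1$ if it has none. Then $1\le a\le m$. Keep the edges $vc_1,\dots,vc_a$. For $a<i\le m$, replace $vc_i$ by $c_{i-1}c_i$ and make $c_i$ the guest of $c_{i-1}$.

Every vertex now has degree $d$. Every non-root vertex has exactly one neighbour that precedes it in breadth-first order, so the result is a tree. It is computable, and its edges have length at most $2$ in $G$. ∎

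Taking $d=4$ shows that every finitely generated non-amenable group with decidable word problem admits a computable, free, transitive action of $\mathbb F_2$ by permutations of bounded displacement. This is an effective form of a theorem of Seward [Se]. Effective results for actions of $\mathbb Z$ are due to Carrasco-Vargas [C].
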